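# Exact sign-free formulation of quantum vortices in a rotating lattice Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the sign problem of the rotating lattice Bose gas exactly, at temperatures above a fixed multiple of the hopping, the chemical potential and the on-site interaction. This condition is independent of the volume, the flux and the filling, so it includes dense condensates that carry vortices. The measured phases of the quantum field follow a classical Gibbs measure whose action is real, decays exponentially and can be evaluated in polynomial time. We use this action to prove that circulation in a fixed container is quantized up to an exponentially small probability, down to zero temperature, and that its histogram on long loops is a broad mixture of Gaussians.

## I. Introduction

Quantized circulation is a basic signature of Bose–Einstein condensation. It is seen in rotating helium and in atomic gases, and its counterpart in superconductors is the quantization of flux [1]. The Gross–Pitaevskii (GP) equation describes vortices when fluctuations are weak. A many-body calculation is needed otherwise, but rotation makes the weights of quantum Monte Carlo complex.

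Hayata and Yamamoto [2] approached this problem with complex Langevin dynamics. They found a single peak in the circulation histogram at large condensate fraction, and a Gaussian-like histogram at small condensate fraction. The method has since been applied to thermal vortex lattices and to the Berezinskii–Kosterlitz–Thouless transition [3]. Its justification requires holomorphic observables and conditions that are checked numerically [4]. A winding number is not holomorphic, so its histogram is not covered even when those conditions hold.

The controlled methods have other limits. The cluster expansion of Tong and Kuwahara [5] approximates the partition function, but its temperature threshold depends on the interaction strength and lies in the regime of decaying correlations. Semiclassical expansions reach large fillings, but are asymptotic or formal [6]. Coherent-state matrix elements have been used to define effective classical Hamiltonians for spins, through truncated expansions or for small systems [7]. The closest rigorous work is that of Balaban, Feldman, Knörrer and Trubowitz [8]. They represent the weakly interacting lattice gas by a complex action together with a sum over large-field regions.

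In this paper we construct an exact action that is real, local and computable, with no large-field sum left over (Theorem 1). It has no time-step error, and its bounds are uniform in the volume. To our knowledge, no such formulation was known for a rotating condensate. We then prove versions of both observations of Ref. [2] (Theorems 2 and 3). The path expansion follows Ginibre [9], and absorbing large fields into the small-field weight is an idea of Balaban [10]. The new step is to do this without changing any phase, and in such a way that small and large fields form a single repulsive gas.

## II. Bose gas under rotation

Let $\Lambda$ be a graph with $M$ sites and degree at most six. We consider

$$
H=-\sum_{x\sim y}t_{xy}\hat a_x^\dagger\hat a_y-\sum_x\mu_x\hat n_x+\frac U2\sum_x\hat n_x(\hat n_x-1),\tag{1}
$$

where the first sum is over ordered pairs of neighbors, $t_{yx}=\bar t_{xy}$, and $U>0$. The phases of the $t_{xy}$ are arbitrary, and $t=\max|t_{xy}|$.

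In lattice units and continuous imaginary time, the model of Ref. [2] has

$$
t_{x,x+\hat i}=\frac{e^{-im(\boldsymbol\Omega\times\mathbf x)_i}}{2m},\qquad
\mu_x=\mu-\frac3m+\frac m2|\boldsymbol\Omega\times\mathbf x|^2,\qquad U=\frac\lambda2 .
$$

A trap can be included in $\mu_x$. It is needed to cancel the centrifugal term if the radius is taken to infinity.

Write $h$ for the one-particle matrix in Eq. (1). For a coherent state $|\phi\rangle$, the GP energy is

$$
E(\phi)=\langle\phi|H|\phi\rangle=\phi^\dagger h\phi+\frac U2\sum_x|\phi_x|^4 .
$$

With $\phi_x=\sqrt{r_x}\,e^{i\theta_x}$ and $d\phi=\prod_x dr_x\,d\theta_x/2\pi$, the partition function is

$$
Z=\int d\phi\,Q(\phi),\qquad Q(\phi)=\langle\phi|e^{-\beta H}|\phi\rangle>0 .\tag{2}
$$

The Husimi function $Q/Z$ is the outcome distribution of a heterodyne measurement of the field at every site. For a loop of distinct sites $x_0,\dots,x_{\ell-1}$, with $x_\ell=x_0$ and $\ell\ge3$, we define the circulation as the winding number of the measured phases:

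$$
\Gamma=\frac1{2\pi}\sum_{j=0}^{\ell-1}[\theta_{x_{j+1}}-\theta_{x_j}].\tag{3}
$$

Here $[\,\cdot\,]\in(-\pi,\pi]$ is the principal value. The histogram of $\Gamma$ is then a physical probability distribution.

Positivity of $Q$ does not by itself solve the sign problem, because evaluating $Q$ is still a many-body problem. We need a weight that is also local.

## III. Real action method

Put

$$
u=\beta U,\qquad\delta=\beta\max\{t,\max_x|\mu_x|\},\qquad
\kappa=C_0\max\{\delta,\sqrt{u\ln(1/u)}\},\qquad n_*=\kappa/u,\tag{4}
$$

where $C_0$ is an absolute constant fixed below.

We *fold* each outcome $\phi$ into a bounded field $\psi$. If $r_x\le n_*$, set $\psi_x=\phi_x$. Otherwise keep the phase $\theta_x$ and draw $|\psi_x|^2$ uniformly from $[1/2,1]$. Folding leaves $\Gamma$ unchanged.

Let $B=\{x:1/2\le|\psi_x|^2\le1\}$. On the domain $|\psi_x|^2\le n_*$, the folded field has density $F/Z$, where

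$$
F(\psi)=\sum_{X\subset B}2^{|X|}\int_{(n_*,\infty)^X}\prod_{x\in X}dr_x\;Q(\phi).\tag{5}
$$

In this formula $\phi_x=\sqrt{r_x}\,\psi_x/|\psi_x|$ on $X$, and $\phi_x=\psi_x$ elsewhere. Let $F_Y$ be the same function for the Hamiltonian restricted to $Y\subset\Lambda$, with the same $n_*$. We write $\|\cdot\|$ for the supremum over folded fields, and $C$ for absolute constants.

**Theorem 1.** *There are absolute constants $\delta_0$ and $C_0$ such that, if $\delta,u\le\delta_0$, the real action $S=-\ln F$ has the following properties.*

*(i) It is local: $S=\sum_Y\Phi_Y$, where $Y$ runs over nonempty connected sets,*

$$
\Phi_Y=-\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\ln F_{Y'},\tag{6}
$$

*and*

$$
\|\Phi_Y\|\le C\beta t\,n_*\,100^{-|Y|}\qquad(|Y|\ge2).\tag{7}
$$

*(ii) Let $O=\prod_{x\in W}\hat a_x^{k_x}(\hat a_x^\dagger)^{l_x}$ with $k_x+l_x\le4$. Then*

$$
\langle O\rangle=\frac1Z\int d\psi\,e^{-S(\psi)}R_O(\psi)\prod_{x\in W}\psi_x^{k_x}\bar\psi_x^{l_x},
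\qquad 0\le\ln R_O\le2|W|e^{-\kappa n_*/4}.
$$

*(iii) For fixed $\delta$ and $u$, both $S(\psi)$ and $\ln R_O(\psi)$ can be computed to additive error $\varepsilon$ in time polynomial in $M$ and $1/\varepsilon$.*

*(iv) It is close to the GP action: $\|S-\beta E\|\le C\kappa^2n_*M$.*

The circulation histogram, density, energy and two-point function can therefore be sampled by an ordinary Metropolis algorithm. The potential $\Phi_Y$ depends only on fields and couplings in $Y$, so the same action serves in the thermodynamic limit.

The hypothesis does not restrict us to the normal gas. At fixed $\beta$, $t_{xy}$ and $\mu_x$, with $h$ having a negative eigenvalue, the GP filling $n$ grows as $1/U$. The theorem remains valid as $U\to0$, when $n_*\propto n$ and the dimensionless phase stiffness $\beta tn$ becomes arbitrarily large.

The rest of this section proves Theorem 1.

**Choice of constants.** Set $\eta=c_0\kappa$ and $\sigma=e^{-\kappa n_*/4}$. We choose $c_0$ small, then $C_0$ large, then $\delta_0$ small. By Eq. (4) we may then assume that $\kappa$ is small, that $n_*$ is large, and that

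$$
\delta,u\le\eta/100,\qquad n_*\le1/u,\qquad
\kappa n_*\ge C_0^2\ln(1/u),\qquad\sigma\le u .\tag{8}
$$

We also use the standard bound $(6e)^{j-1}$ on the number of connected sets of $j$ sites containing a given site [11].

**Step 1: a gas of paths.** Let $w$ be the complex measure on lattice paths $\omega:[0,\beta]\to\Lambda$ that represents $e^{-\beta h}$. A jump from $y$ to $x$ has weight $t_{xy}\,ds$, and the path has an overall factor $\exp\int_0^\beta\mu_{\omega(s)}ds$.

The $N$-particle component of $|\phi\rangle$ is $e^{-\phi^\dagger\phi/2}\phi^{\otimes N}/\sqrt{N!}$. Expanding in the hopping therefore gives

$$
Q(\phi)=e^{-\phi^\dagger\phi}\sum_{N\ge0}\frac1{N!}\int\prod_{i=1}^N\nu_\phi(d\omega_i)\prod_{i<j}e^{-V(\omega_i,\omega_j)},\tag{9}
$$

where

$$
\nu_\phi(d\omega)=\bar\phi_{\omega(\beta)}\phi_{\omega(0)}\,w(d\omega),\qquad
V(\omega,\omega')=U\int_0^\beta\mathbf 1[\omega(s)=\omega'(s)]\,ds\ge0 .
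$$

Let $J$ count jumps. Call a path *resting* if $J=0$ and *moving* otherwise. Let $\bar w$ be the positive measure with weight $\eta\,ds/\beta$ per jump and overall factor $e^\eta$, so that $|w|\le(\beta t/\eta)^J\bar w$. Counting walks gives, for all $x$ and $s$,

$$
\bar w\{\omega(s)=x\}\le e^{7\eta},\qquad
\int_{\substack{J\ge1\\ \omega\text{ visits }x}}66^J\,d\bar w
\le e^\eta\sum_{j\ge1}(j+1)\frac{(396\eta)^j}{j!}\le C_1\eta,\tag{10}
$$

with $C_1=900$.

**Step 2: large fields as particles of the same gas.** Insert Eq. (9) into Eq. (5). Join two sites of $X$ when they are the two ends of a path. A connected component, together with its amplitudes $r_x$ and all paths having an endpoint in it, is a *droplet* $\gamma$. We denote its set of sites by $X_\gamma$ and its number of paths by $k_\gamma\ge0$. Its activity is

$$
z(d\gamma)=\prod_{x\in X_\gamma}\big(2e^{|\psi_x|^2-r_x}dr_x\big)\;
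\frac1{k_\gamma!}\prod_{i=1}^{k_\gamma}\nu_\phi(d\omega_i)\prod_{i<j}e^{-V(\omega_i,\omega_j)},
$$

where $\phi$ is large on $X_\gamma$ and equals $\psi$ elsewhere. Each remaining path is *free*. It has $X_\gamma=\emptyset$, $k_\gamma=1$ and activity $\nu_\psi$.

Droplets and free paths are both called *objects*. The *support* of an object consists of $X_\gamma$ and all sites visited by its paths. It is connected by the jumps of those paths.

For two objects, put $b(\gamma,\gamma')=0$ if $X_\gamma\cap X_{\gamma'}\ne\emptyset$, or if a path of one has an endpoint in the set $X$ of the other. Otherwise put

$$
b(\gamma,\gamma')=\prod_{\omega\in\gamma,\ \omega'\in\gamma'}e^{-V(\omega,\omega')}.
$$

The decomposition into objects is unique, and $1/N!$ splits by the multinomial formula. Hence

$$
F=e^{-\psi^\dagger\psi}\,\Xi,\qquad
\Xi=\sum_{p\ge0}\frac1{p!}\int\prod_{i=1}^pz(d\gamma_i)\prod_{i<j}b(\gamma_i,\gamma_j),\qquad0\le b\le1 .\tag{11}
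$$

We use Ueltschi's form of the Kotecký–Preiss theorem [12, Theorem 1]. Suppose that $A\ge0$ satisfies $\int e^A\,d|z|<\infty$ and, for every $\gamma$,

$$
\int|z|(d\gamma')\,[1-b(\gamma,\gamma')]\,e^{A(\gamma')}\le A(\gamma).\tag{12}
$$

Then $\Xi$ is the exponential of its Mayer series, which converges absolutely. This series runs over *clusters*, that is, collections of objects connected by the relation $b\ne1$. The clusters containing a member of a given set $\mathcal G$ of objects have total absolute weight at most

$$
\int_{\mathcal G}e^A\,d|z| .\tag{13}
$$

We verify Eq. (12) for a larger activity $\bar z$. It is obtained from $z$ by replacing $w$ with $\bar w$ and $\phi$ with $|\phi|$, and multiplying by $\prod_{x\in X_\gamma}e^{\eta r_x}$. Choose

$$
A(\gamma)=\eta n_*|X_\gamma|+\sum_{\omega\in\gamma}\alpha(\omega),\qquad
\alpha(\omega)=\begin{cases}\eta&\text{if $\omega$ rests at a site of }B,\\ 1&\text{otherwise.}\end{cases}
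$$

The small value on $B$ is essential. It is available because the folded field is small there.

**Step 3: droplets are rare.** We claim that for every site $y$,

$$
\int_{\text{droplets with }y\text{ in their support}}(1+k_\gamma)\,e^{A(\gamma)}\,\bar z(d\gamma)\le\sigma .\tag{14}
$$

Use $1+k\le\eta^{-1}e^{\eta k}$. A droplet with support $Y$ has $J\ge|Y|-1$, so we may insert the factor $66^{J-|Y|+1}\ge1$. Now fix $Y$, $X\subset Y$ and the amplitudes on $X$. Drop the connectivity and support constraints, and drop all repulsion except that between paths resting at the same site. The sum over paths then factorizes.

For a moving path, $|\phi_{\omega(0)}\phi_{\omega(\beta)}|\le r_x$ for one of its endpoints $x\in X$. This holds because amplitudes on $X$ exceed those off $X$. By Eq. (10), the moving paths contribute at most $\exp(3C_1\eta\sum_{x\in X}r_x)$.

Since $uk^2/2\ge\kappa k-\kappa n_*/2$, the paths resting at a site of amplitude $r$ contribute at most

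$$
\sum_{k\ge0}\frac{(e^{3\eta}r)^k}{k!}e^{-uk(k-1)/2}\le\exp\big(\tfrac12\kappa n_*+re^{4\eta-\kappa}\big).
$$

The other factors at that site are at most $2e\,e^{-r+2\eta r}$. For small $c_0$ and $\kappa$,

$$
1-e^{4\eta-\kappa}-(3C_1+2)\eta\ge0.8\,\kappa .
$$

Each site of $X$ therefore gives at most

$$
I=2e\,e^{\kappa n_*/2}\int_{n_*}^\infty e^{-0.8\kappa r}dr\le\frac7\kappa e^{-0.3\kappa n_*}\le1 .
$$

Summing over $Y$ and nonempty $X\subset Y$ bounds the left side of Eq. (14) by

$$
\frac I\eta\sum_{j\ge1}(6e)^{j-1}2^j\,66^{1-j}\le\frac{4I}\eta\le\sigma .
$$

The last inequality follows from Eq. (8) for large $C_0$.

**Step 4: convergence.** Bound $1-b$ by the sum of the pair energies $V$ and the indicators of the exclusions. By Eq. (14), droplets $\gamma'$ contribute at most $(u+2)\sigma\le3\sigma$ to Eq. (12) for each path of $\gamma$. They contribute at most $\sigma$ for each site of $X_\gamma$.

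Free paths $\gamma'$ are estimated with Eq. (10). There are three cases.

- For any path of $\gamma$, they contribute at most $un_*e^{1+7\eta}\le3\kappa$. The total for that path is at most $3\kappa+3\sigma\le1$.
- For a path of $\gamma$ resting at $x\in B$, we use $|\psi_x|\le1$. Resting free paths give at most $2u$, and moving ones at most $3C_1\kappa\eta$. The total is at most $2u+3C_1\kappa\eta+3\sigma\le\eta$.
- For a site $x\in X_\gamma$, the excluded resting paths give at most $2$, and the excluded moving ones at most $3C_1\eta\sqrt{n_*}$. The total is at most $2+3C_1\eta\sqrt{n_*}+\sigma\le\eta n_*$.

These bounds add up to $A(\gamma)$. Also, $\int e^Ad\bar z<\infty$ by Eqs. (10) and (14). The expansion thus converges for both $\bar z$ and $z$.

**Step 5: proof of (i).** Define $-\Phi_Y$ as the sum of clusters whose supports have union $Y$. For $Y=\{x\}$, add $|\psi_x|^2$ to $\Phi_Y$. Reversing all paths conjugates the activities and preserves $b$, so $\Phi_Y$ is real.

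The system restricted to $Y$ contains exactly the clusters supported in $Y$. Hence $-\ln F_Y=\sum_{Y'\subset Y}\Phi_{Y'}$, and Möbius inversion gives Eq. (6).

Objects with $b\ne1$ share a site. A cluster with support $Y$ therefore connects $Y$ by its jumps, of which there are at least $|Y|-1$. Let $|Y|\ge2$ and fix $x\in Y$. The cluster must contain a droplet or a moving free path whose support includes $x$. Applying Eq. (13) to $\bar z$ gives

$$
\|\Phi_Y\|\le(\beta t/\eta)^{|Y|-1}(\sigma+3C_1\eta n_*).
$$

Since $\beta t/\eta\le1/100$, this proves Eq. (7).

**Step 6: proof of (ii).** For an antinormally ordered operator, $\langle O\rangle$ is the Husimi average of $\prod\phi_x^{k_x}\bar\phi_x^{l_x}$. Thus $R_O=F^O/F$, where $F^O$ is Eq. (5) with the extra factor $(r_x/|\psi_x|^2)^{(k_x+l_x)/2}$ for each $x\in X\cap W$.

This factor lies between $1$ and $4r_x^2$, and $4r_x^2\le e^{\eta r_x}$ by Eq. (8). So $F^O\ge F$, and the activities of $F^O$ are still dominated by $\bar z$. The two expansions differ only in clusters containing a droplet that meets $W$. Equations (13) and (14) give $\ln R_O\le2|W|\sigma$.

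**Step 7: proof of (iii).** In this step, constants may depend on $\delta$ and $u$. By Eq. (7), it suffices to keep sets with $|Y|\le L=O(\ln(M/\varepsilon))$. By Eq. (6), we then need at most $M34^L$ values of $\ln F_Y$, each to accuracy $e^{-O(L)}$.

Write $F_Y=\mathrm{Tr}\,(e^{-\beta H_Y}\bigotimes_{x\in Y}\Pi_x)$, where

$$
\Pi_x=|\psi_x\rangle\langle\psi_x|+2\cdot\mathbf 1[x\in B]\int_{n_*}^\infty dr\,|\sqrt r\,e^{i\theta_x}\rangle\langle\sqrt r\,e^{i\theta_x}| .
$$

This operator is positive. In the number basis its entries are elementary or incomplete gamma functions, and its diagonal entries are at most $3$.

The $N$-particle sector has dimension at most $2^{N+L}$. Its contribution to $F_Y$ is nonnegative and at most

$$
3^L\,2^{N+L}\exp\big[7\delta N-\tfrac u2(N^2/L-N)\big].
$$

The vacuum sector gives $F_Y\ge e^{-Ln_*}$. Sectors with $N=O(L)$ therefore suffice. Their matrices have dimension $e^{O(L)}$, which is polynomial in $M/\varepsilon$. The same argument applies to $F^O$, whose extra factors multiply the sector bound by $e^{O(N+L)}$.

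**Step 8: proof of (iv).** Clusters containing a droplet contribute at most $M\sigma$ to $\ln\Xi$. Single free paths give

$$
\psi^\dagger e^{-\beta h}\psi=\psi^\dagger\psi-\beta\psi^\dagger h\psi+O(\delta^2n_*M).
$$

Pairs of resting paths give

$$
\tfrac12\sum_x|\psi_x|^4e^{2\beta\mu_x}(e^{-u}-1)=-\tfrac u2\sum_x|\psi_x|^4+O(\kappa^2n_*M).
$$

Pairs containing a moving path give $O(\eta\kappa n_*M)$, by Eq. (10).

Finally, the first estimate for free paths in Step 4 shows that their gas satisfies Eq. (12) with $A=1$, even after its activity is divided by $4\kappa$. Clusters of three or more free paths therefore contribute at most $(4\kappa)^3Mn_*/\kappa$. All these errors are $O(\kappa^2n_*M)$. ∎

The sign problem removed here is severe. The world-line average sign is $Z/Z^+$, where the superscript means that $t_{xy}$ is replaced by $|t_{xy}|$. Part (iv) and the variational bound $Z^+\ge e^{-\beta\min E^+}$ give

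$$
Z/Z^+\le\exp\big[-\beta(\min E-\min E^+)+M(C\kappa^2n_*+\ln n_*)\big].
$$

At a fixed nonzero flux per plaquette, the leading term is of order $-\beta tnM$.

## IV. Distribution of the circulation

We first consider a container in which GP theory selects one winding number $\Gamma_0$. This means that

$$
\Delta=\inf\{E(\phi):\Gamma(\phi)\ne\Gamma_0\}-\min E>0 .
$$

By continuity and coercivity of $E$, this holds if every minimizer has winding $\Gamma_0$, with no zero and no phase jump of $\pi$ on the loop.

**Theorem 2.** *Let $\beta_0$ satisfy the hypothesis of Theorem 1, and evaluate $\kappa$ and $n_*$ at $\beta_0$. For every $\beta\ge\beta_0$, and also in every ground state,*

$$
\mathbb P(\Gamma\ne\Gamma_0)\le\exp\big[-\beta_0\Delta+M(C\kappa^2n_*+\ln n_*)\big].\tag{15}
$$

*In particular, fix $\Lambda$, $t_{xy}$ and $\mu_x$. There are $c,\beta_0>0$ such that, for all sufficiently small $U$, this probability is at most $e^{-c/U}$ at every temperature $0\le T\le1/\beta_0$.*

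*Proof.* Let $E_0\le\min E$ be the ground-state energy of $H$. Since $Z\ge e^{-\beta E_0}$,

$$
\frac{e^{-\beta H}}Z\le e^{-\beta_0(H-E_0)}\le e^{\beta_0\min E}\,e^{-\beta_0H}.
$$

The same bound holds for the density matrix of any ground state. Take its coherent-state diagonal and integrate over $\Gamma\ne\Gamma_0$. Folding preserves this event, and the folded domain has volume $n_*^M$. Theorem 1(iv) now gives Eq. (15).

Rescaling $\phi$ shows that $\Delta=\Delta_1/U$, with $\Delta_1$ independent of $U$. At fixed $\beta_0$ and small $U$, we have $\kappa^2n_*=O(\beta_0^2/U)$ and $\ln n_*=O(\ln(1/U))$. Choosing $\beta_0$ small, independently of $U$, makes the exponent at most $-\beta_0\Delta_1/2U$. ∎

As an example, take a ring of $\ell$ sites with $t_{j+1,j}=te^{2\pi if/\ell}$ and constant $\mu_x\ge0$. The flux $f$ is proportional to the angular velocity. Suppose that $f$ has a unique nearest integer $\Gamma_0$, with $|\Gamma_0|<\ell/2$. The plane wave with this winding minimizes both the quadratic and the quartic energy at fixed norm, and is the only minimizer up to a global phase. The quantum circulation thus follows a staircase in $f$, with errors exponentially small in the filling on each step.

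The next result holds in arbitrary volume. It assumes nothing about the phase of the system or the arrangement of vortices.

**Theorem 3.** *Under the hypothesis of Theorem 1, put $\ell_*=Ce^{C\beta tn_*}$ with a sufficiently large absolute constant $C$. For every loop of length $\ell$,*

$$
\operatorname{Var}\Gamma\ge\ell/\ell_* .
$$

*The distribution function of $\Gamma$ is uniformly within $\sqrt{\ell_*/\ell}$ of that of a mixture of Gaussians, each of variance at least $\ell/\ell_*$. In particular, no value of $\Gamma$ has probability above $2\sqrt{\ell_*/\ell}$.*

*Proof.* We use a coupling of Edwards–Sokal type [13]. For $|Y|\ge2$, write

$$
e^{-\Phi_Y}=e^{-\|\Phi_Y\|}(1+f_Y),\qquad0\le f_Y\le e^{2\|\Phi_Y\|}-1 .
$$

Given $\psi$, declare each $Y$ open independently with probability $f_Y/(1+f_Y)$. Given the open sets, the density of $\psi$ is proportional to $\prod_xe^{-\Phi_{\{x\}}}\prod_{Y\text{ open}}f_Y$. The one-site terms do not depend on phases. Hence the sites lying in no open set have independent uniform phases.

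Consider the $\lfloor\ell/3\rfloor$ pairs $(x_{3j+1},x_{3j+2})$ on the loop. Call a pair *isolated* if it meets no open set, and let $N$ count the isolated pairs. Condition on the open sets and on all variables except the phases of these pairs. Then $\Gamma$ is a constant plus $N$ independent integer variables, one for the three links of each isolated pair.

Each variable takes at most three consecutive values, and no value has probability above $3/4$. To see this, note that the first two phase differences are independent and uniform on $(-\pi,\pi]$. A prescribed total confines their sum to an interval of length $2\pi$, which has probability at most $3/4$.

Each variable therefore has variance at least $1/8$. The conditional variance of $\Gamma$ is at least $N/8$. By the Berry–Esseen theorem, its conditional distribution function is within $C/\sqrt N$ of the Gaussian with the same mean and variance.

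It remains to estimate $N$. The open sets are dominated by an independent family in which $Y$ is open with probability $1-e^{-2\|\Phi_Y\|}$. Let $N'\le N$ count the isolated pairs in that family, and let $p_j$ be the probability that pair $j$ is isolated. Equation (7) implies

$$
\sum_{Y\ni x,\ |Y|\ge2}|Y|\,\|\Phi_Y\|\le C\beta tn_*,
$$

so $p_j\ge e^{-C\beta tn_*}$. For $j\ne j'$, put $s_{jj'}=2\sum\|\Phi_Y\|$, summed over the sets meeting both pairs. The two isolation events have covariance

$$
p_jp_{j'}(e^{s_{jj'}}-1)\le p_js_{jj'} .
$$

Consequently,

$$
\mathbb EN'\ge\lfloor\ell/3\rfloor e^{-C\beta tn_*},\qquad
\operatorname{Var}N'\le(1+C\beta tn_*)\,\mathbb EN' .
$$

The first inequality gives the variance bound. By Chebyshev's inequality, $N\ge\mathbb EN'/2$ except with probability at most $Ce^{C\beta tn_*}/\ell$. On the exceptional event, substitute any Gaussian of the required variance. Averaging gives the stated mixture after enlarging $C$. That mixture has a continuous distribution function, which gives the bound on individual values. ∎

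The two theorems give rigorous counterparts of the two histograms in Ref. [2]. A dense condensate in a fixed container has a single peak. That peak cannot survive on loops much longer than $\ell_*$, a length that is of order one at small stiffness and exponential in the stiffness otherwise.

## V. Concluding remarks

We have shown that the rotating lattice Bose gas has an exact, positive and local classical formulation whenever $\beta t$, $\beta|\mu_x|$ and $\beta U$ are below an absolute constant. It holds for every flux and volume, and at arbitrarily large filling. Its circulation histogram is that of a physical measurement.

The result has three limits. First, the constant $\delta_0$ is small and has not been optimized, and the strongly coupled parameters simulated in Ref. [2] lie outside our hypotheses. Only Theorem 2 extends to zero temperature, and it requires a fixed container.

Second, Theorem 1 bounds the cost of evaluating the weight, by a polynomial whose degree depends on the couplings. It does not bound the mixing time of the classical simulation, which frustration can make long. Finally, we have not proved long-range order in infinite volume, and we report no numerical results.

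A natural next problem is to extend the exact folding to large $\beta t$, where a continuum limit could be taken. The same construction may also apply to multicomponent gases with spin–orbit coupling.

## References

[1] A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[2] T. Hayata and A. Yamamoto, Phys. Rev. A **92**, 043628 (2015), arXiv:1411.5195.

[3] K. Keithley, K. T. Delaney and G. H. Fredrickson, arXiv:2409.07791; P. Heinen and T. Gasenzer, arXiv:2304.05699. For a review, see C. E. Berger *et al.*, arXiv:1907.10183.

[4] G. Aarts, E. Seiler and I.-O. Stamatescu, Phys. Rev. D **81**, 054508 (2010); M. Mandl, arXiv:2604.12388.

[5] X.-H. Tong and T. Kuwahara, arXiv:2509.25572. For algorithms based on truncated cluster expansions, see also R. L. Mann and T. Helmuth, J. Math. Phys. **62**, 022201 (2021).

[6] Z. Ammari, S. Farhat and S. Petrat, arXiv:2405.04055; Z. Wu, T. X. Nguyen, P. W. Claeys and A. Polkovnikov, arXiv:2612.29744.

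[7] K. Kladko, P. Fulde and D. A. Garanin, Europhys. Lett. **46**, 425 (1999); T. Nussle, S. Nicolis, I. Sofos and J. Barker, arXiv:2502.19113. Coherent-state bounds on partition functions go back to E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[8] T. Balaban, J. Feldman, H. Knörrer and E. Trubowitz, Ann. Henri Poincaré **11**, 151 (2010).

[9] J. Ginibre, J. Math. Phys. **6**, 238 (1965).

[10] T. Balaban, Commun. Math. Phys. **122**, 175 (1989).

[11] C. Borgs, J. Chayes, J. Kahn and L. Lovász, Random Struct. Algorithms **42**, 1 (2013).

[12] D. Ueltschi, Moscow Math. J. **4**, 511 (2004), arXiv:math-ph/0304003.

[13] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
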